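\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath,enumerate}
\usepackage[all]{xy}

\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\dd}{\partial}
\newcommand{\D}{{\mathsf D}}
\newcommand{\Se}{S^{\mathsf e}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\xra}{\xrightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{Theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

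\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notes}[theorem]{Notes}
\newtheorem{chunk}[theorem]{}

\numberwithin{equation}{theorem}

\begin{document}

\title[Vanishing of maps of Ext]{Vanishing of maps of Ext over local rings\\ via truncations and bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $R$ be a singular local ring with maximal ideal $\fm$ and residue field $k$, whose
defining equations have order at least $a+b$. It is proved that the natural map
$\Ext_R(L,M)\to\Ext_R(L,M/\fm^bM)$ is zero when $\fm^aL=0$ and $M$ has finite projective
or injective dimension. The bound on $a+b$ is sharp. For $L=k$ it suffices that $M$ be
eventually Tor-independent of a single finite module of infinite projective dimension, or
satisfy a similar condition on Ext. Theorems of Avramov and Iyengar and of Ferraro are
special cases with $a=b=1$. Closed formulas for Bass series follow.
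\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $(R,\fm,k)$ is a commutative noetherian local ring. Write its completion as
$Q/J$, with $(Q,\fn,k)$ a complete regular local ring and $J\subseteq\fn^2$. If $R$ is
\emph{singular}, meaning that $J\ne0$, then its \emph{order} is the integer
\[
\ord R=\max\{s\mid J\subseteq\fn^s\}\ge2\,.
\]

Our purpose is to prove the following result.

\begin{Theorem}
Let $R$ be singular, let $a,b$ be positive integers with $a+b\le\ord R$, and for an
$R$-module $M$ let $\pi^M_b\colon M\to M/\fm^bM$ be the canonical map.
\begin{enumerate}[\quad\rm(1)]
\item
If $M$ has finite projective dimension or finite injective dimension, then
$\Ext_R(L,\pi^M_b)=0$ for every $R$-module $L$ with $\fm^aL=0$.
\item
One has $\Ext_R(k,\pi^M_b)=0$ as soon as some finite $R$-module $X$ satisfies either
\begin{align*}
\pd_RX=\infty\quad&\text{and}\quad\Tor^R_j(M,X)=0\ \text{ for }j\gg0\,,\quad\text{or}\\
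\id_RX=\infty\quad&\text{and}\quad\Ext_R^j(M,X)=0\ \text{ for }j\gg0\,.
\end{align*}
\end{enumerate}
\end{Theorem}

Avramov and Iyengar \cite{AI} proved $\Ext_R(k,\pi^M_1)=0$ for $M$ of finite projective
dimension. That statement is contained in (1), and also in (2) with $X=k$. Recently Ferraro
\cite{Fe} reached the same conclusion when $R$ is not Gorenstein, $M$ is finite, and
$\Ext^j_R(M,R)=0$ for $j\gg0$; this is (2) with $b=1$ and $X=R$. Further earlier work is
discussed at the end of Section~3.

Neither of these results is used in the proof. Part (2) comes from an argument with
truncations of minimal resolutions, given in Section~1, and part (1) from a property of
bimodules over a DG algebra resolution of $R$, established in Section~2. The theorem is proved
in Section~3, where it is also shown that the bound $\ord R$ cannot be raised and that
non-zero quotients of syzygies of $k$ test finiteness of homological dimensions.
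Bass series are computed in Section~4.

\section{Truncations}

Complexes are graded homologically, $\Sigma$ is the shift, and $\D(R)$ is the derived category of
all $R$-modules. We identify $\Ext^n_R(L,M)$ with $\Hom_{\D(R)}(\Sigma^{-n}L,M)$.
The Betti numbers and Bass numbers of a finite $R$-module $X$ are written
\[
\beta^R_i(X)=\rank_k\Tor^R_i(k,X)\quad\text{and}\quad\mu_R^i(X)=\rank_k\Ext_R^i(k,X)\,.
\]

\begin{chunk}
\label{ch:window}
Let $V,W$ be modules and let $Z$ be a complex with $\HH_j(Z)=0$ for $l\le j\le m$. Every
composition $\Sigma^lV\to Z\to\Sigma^mW$ in $\D(R)$ is zero.

The first morphism factors through the soft truncation $\tau_{\ge l}Z$. The homology of that
complex lies in degrees greater than $m$, so it has no non-zero morphism to $\Sigma^mW$.
\end{chunk}

\begin{proposition}
\label{prop:truncation}
Let $\Sigma^{-p}k\to M\to\Sigma^qk$ be morphisms in $\D(R)$ whose composition $u$ is not zero.
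For each finite $R$-module $X$ and each integer $i$ the following hold.
\begin{enumerate}[\quad\rm(1)]
\item
If $\Tor^R_j(M,X)=0$ for $i-p\le j\le i+q$, then $\beta^R_i(X)=0$.
\item
If $\Ext_R^j(X,M)=0$ for $i-q\le j\le i+p$, then $\beta^R_i(X)=0$.
\item
If $\Ext_R^j(M,X)=0$ for $i-p\le j\le i+q$, then $\mu_R^i(X)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $F$ be a minimal free resolution and $Y$ a minimal injective resolution of $X$. Hard truncation
gives subcomplexes $F_{\le i}$ and $Y^{\ge i}$, and quotient complexes $F_{\ge i}$ and $Y^{\le i}$.
In each of the three cases define four functors by the table
\[
\begin{array}{c|ccc}
 &(1)&(2)&(3)\\ \hline
T      &-\otimes_RF            &\Hom_R(F,-)            &\Hom_R(-,Y)\\
T'     &-\otimes_RF_{\le i}    &\Hom_R(F_{\ge i},-)    &\Hom_R(-,Y^{\ge i})\\
T''    &-\otimes_RF_{\ge i}    &\Hom_R(F_{\le i},-)    &\Hom_R(-,Y^{\le i})\\
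T^\circ&-\otimes_R\Sigma^iF_i  &\Hom_R(\Sigma^iF_i,-)  &\Hom_R(-,\Sigma^{-i}Y^i)
\end{array}
\]
They preserve quasi-isomorphisms, so they act on $\D(R)$. The inclusions and projections of
truncations yield a commutative square of natural transformations
\[
\xymatrix{
T'\ar[r]^{\iota}\ar[d]_{\rho^\circ}&T\ar[d]^{\rho}\\
T^\circ\ar[r]^{\iota^\circ}&T''
}
\]

Set $(U,V)=(\Sigma^{-p}k,\Sigma^qk)$ in cases (1) and (2), and $(U,V)=(\Sigma^qk,\Sigma^{-p}k)$
in case~(3), so that $T(u)$ always goes from $T(U)$ to $T(V)$. By minimality, each of the four
functors takes $U$ and $V$ to complexes of $k$-vector spaces with zero differential. Thus
the surjection $\rho^\circ_U$ has a right inverse $\sigma$, and the injection $\iota^\circ_V$ has
a left inverse $\lambda$. Naturality gives
\[
\lambda\,\rho_V\,T(u)\,\iota_U\,\sigma
=\lambda\,\rho_V\,\iota_V\,T'(u)\,\sigma
=\lambda\,\iota^\circ_V\,\rho^\circ_V\,T'(u)\,\sigma
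=T^\circ(u)\,\rho^\circ_U\,\sigma
=T^\circ(u)\,.
\]
Since $T(u)$ factors through $T(M)$, so does $T^\circ(u)$.

The complexes $T^\circ(U)$ and $T^\circ(V)$ are concentrated in single degrees $l$ and $m$,
where in the three cases the pair $(l,m)$ equals
\[
(i-p,\,i+q)\,,\qquad(-i-p,\,-i+q)\,,\qquad(-i-q,\,-i+p)\,.
\]
The hypothesis says that $\HH_j(T(M))=0$ for $l\le j\le m$, so $T^\circ(u)=0$ by \ref{ch:window}.

In cases (1) and (2) the functor $T^\circ$ is a shift of a direct sum of $\beta^R_i(X)$ copies of the
identity functor. As $u\ne0$, we get $\beta_i^R(X)=0$.

In case (3), suppose $\mu^i_R(X)\ne0$. The injective envelope $E$ of $k$ is then a direct summand
of $Y^i$, so $u^\vee=0$, where $(-)^\vee=\Hom_R(-,E)$. This gives $u^{\vee\vee}=0$. Biduality
is natural and is an isomorphism on shifts of $k$, so $u=0$, a contradiction.
\end{proof}

\section{Bimodules}

In this section $(Q,\fn,k)$ is a complete regular local ring, $t_1,\dots,t_e$ is a minimal set of
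generators of $\fn$, and $a,b$ are positive integers. We fix an ideal $J$ with
$0\ne J\subseteq\fn^{a+b}$ and set
\[
R=Q/J\,,\qquad A=Q/\fn^a\,,\qquad B=Q/\fn^b\,.
\]

\begin{chunk}
\label{ch:dg}
DG algebras are non-negatively graded and graded-commutative, and their elements of odd degree
square to zero. We use the following standard facts. Every DG module has a semifree resolution.
Restriction along a quasi-isomorphism of DG algebras is an equivalence of derived categories.
If a DG $Q$-algebra is free over $Q$ in each degree, then its semifree DG modules are
K-projective complexes of $Q$-modules. A quasi-isomorphism of K-projective complexes
is a homotopy equivalence.

Let $S\to R$ be a \emph{minimal model} of $R$ over $Q$; see \cite[\S7.2]{Av:ifr}. This is a surjective
quasi-isomorphism of DG $Q$-algebras, where $S$ is obtained from $S_0=Q$ by adjoining
exterior variables of odd degrees and polynomial variables of positive even degrees.
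Each variable $x$ satisfies
\begin{equation}
\label{eq:minimal}
\dd x\in J\ \text{ if }|x|=1\,,\qquad
\dd x\in\fn S_++(S_+)^2\ \text{ if }|x|\ge2\,,
\end{equation}
where $S_+$ is the ideal of elements of positive degree.
\end{chunk}

The hypothesis $J\subseteq\fn^{a+b}$ enters through the next lemma.

\begin{lemma}
\label{lem:lift}
Set $Q'=Q[z_1,\dots,z_e]/(z_1,\dots,z_e)^a$, and let $G$ be the Koszul complex over $Q'$ on
$t_1-z_1,\dots,t_e-z_e$.

The DG $Q$-algebra $G$ is a bounded complex of finite free $Q$-modules, and the assignment
$z_h\mapsto t_h$ defines a quasi-isomorphism $G\to A$. There is a morphism of DG $Q$-algebras
$\varphi\colon S\to G$ with $\varphi(S_+)\subseteq\fn^bG$.
\end{lemma}

\begin{proof}
The ring $Q'$ is finite free over $Q$. It is complete, local, and Cohen--Macaulay of dimension $e$,
with maximal ideal $\fp=(\fn,z_1,\dots,z_e)$. Its quotient by the $e$ elements $t_h-z_h$ is the
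artinian ring $A$, so they form a regular sequence. This proves the assertions about $G$.

The graded ring associated to the $\fp$-adic filtration of $Q'$ is $k[\mathbf t,\mathbf z]/(\mathbf z)^a$.
For the same reason as above, the linear forms $t_h-z_h$ are a regular sequence in it, with quotient
$k[\mathbf t]/(\mathbf t)^a$. Their Koszul complex is therefore exact in internal degrees $j\ge a$.

Let $C^j\subseteq G$ be the subcomplex with $C^j_i=\fp^{j-i}G_i$, where $\fp^m=Q'$ for $m\le0$.
The quotient $C^j/C^{j+1}$ is the component of internal degree $j$ of the graded Koszul
complex. As $Q'$ is complete, successive approximation shows that $C^j$ is exact for $j\ge a$.
Set $s=a+b$. The exactness of $C^{s+i}$ yields
\begin{equation}
\label{eq:cycles}
\Ker(\dd^G_i)\cap\fp^sG_i\subseteq\dd(\fp^{s-1}G_{i+1})\quad\text{for all}\quad i\ge0\,.
\end{equation}

We define $\varphi$ on the variables of $S$ by induction on degree, subject to the condition
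$\varphi(x)\in\fp^{s-1}G$. Let $x$ be a variable of degree $i+1$. The element $\varphi(\dd x)$ is
already defined and is a cycle. By \eqref{eq:minimal} it lies in $JG_0$ when $i=0$, and in
$\fn\fp^{s-1}G_i+\fp^{2s-2}G_i$ when $i\ge1$. Since $J\subseteq\fn^s$ and $s\ge2$, in both cases it
lies in $\fp^sG_i$. By \eqref{eq:cycles} we may choose $\varphi(x)\in\fp^{s-1}G_{i+1}$ with
$\dd\varphi(x)=\varphi(\dd x)$.

Finally, $(z_1,\dots,z_e)^a=0$ in $Q'$ implies $\fp^{a+b-1}\subseteq\fn^bQ'$.
\end{proof}

Because $S_0=Q$, the composition $S\xra{\varphi}G\to A$ is equal to $S\to R\to A$.

\begin{chunk}
Set $\Se=S\otimes_QS$. For DG $S$-modules $F$ and $N$ the complex $\Hom_Q(F,N)$ is a DG
$\Se$-module, with the first factor acting through $N$ and the second one through $F$.
We call a DG $\Se$-module \emph{symmetric} if it is annihilated by the kernel of the
multiplication map $\Se\to S$. The homothety map
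\[
\chi\colon S\lra\Hom_Q(S,S)
\]
is a morphism of DG $\Se$-modules.
\end{chunk}

The hypothesis $J\ne0$ is used only in the following lemma.

\begin{lemma}
\label{lem:homothety}
If $Z$ is a symmetric DG $\Se$-module, then every morphism $\psi\colon\Hom_Q(S,S)\to Z$ in $\D(\Se)$
satisfies $\psi\chi=0$.
\end{lemma}

\begin{proof}
Choose a semifree resolution $W\to\Hom_Q(S,Q)$ over $S$, and consider the morphisms of DG $\Se$-modules
\[
S\otimes_QW\lra S\otimes_Q\Hom_Q(S,Q)\lra\Hom_Q(S,S)\,.
\]
The first one is a quasi-isomorphism because $S$ is a $Q$-free resolution of $R$. So is the second one:
as $Q$ is regular, $S$ is homotopy equivalent to a bounded complex of finite free $Q$-modules.
Thus $S\otimes_QW$ is a semifree resolution of $\Hom_Q(S,S)$ over $\Se$, and $\psi$ is
represented by a morphism of DG modules $S\otimes_QW\to Z$. As $Z$ is symmetric, that morphism
factors through
\[
S\otimes_{\Se}(S\otimes_QW)\cong W\,,
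\]
where $\Se$ acts on $W$ through $S$. Hence $\psi\chi$ factors through a morphism $S\to W$ in $\D(\Se)$.

Since $Q$ is a domain and $J\ne0$, one has $\Hom_Q(R,Q)=0$, and so
\[
\HH_j(W)\cong\Ext^{-j}_Q(R,Q)=0\quad\text{for all}\quad j\ge0\,.
\]
It follows that $W$ is quasi-isomorphic to its quotient DG module $W/(W_{\ge0}+\dd W_0)$, which lies in
negative degrees. On the other hand, $S$ has a semifree resolution over $\Se$ that lies in
non-negative degrees. Therefore $\Hom_{\D(\Se)}(S,W)=0$.
\end{proof}

\begin{proposition}
\label{prop:bimodule}
Let $L$ be a complex of $A$-modules. The composition of any morphism $L\to R$ in $\D(R)$ with
the canonical map $R\to B$ is zero.
\end{proposition}

\begin{proof}
By \ref{ch:dg} we may work in $\D(S)$. Take $G$ and $\varphi$ from Lemma~\ref{lem:lift}.
View $L$ as a DG $G$-module through $G\to A$, and choose a semifree resolution $F'\to L$ over $G$.
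View $F'$ as a DG $S$-module through $\varphi$, and choose a semifree resolution $F\to F'$ over $S$.
The given morphism is represented by a morphism of DG $S$-modules $g\colon F\to S$. Let $h$ be the
map $S\to R\to B$. We have to prove $hg=0$ in $\D(S)$.

One has $S_+B=0$, and also $S_+F'\subseteq\fn^bF'$ with $\fn^bB=0$. Both actions of $S_+$ on
$\Hom_Q(F',B)$ are therefore zero. As $S_0=Q$, this DG $\Se$-module is symmetric.
By \ref{ch:dg} the map $F\to F'$ is a homotopy equivalence over $Q$, so it induces a quasi-isomorphism
$\Hom_Q(F',B)\to\Hom_Q(F,B)$ of DG $\Se$-modules. Lemma~\ref{lem:homothety} now shows that the composition
\[
\theta\colon S\xra{\ \chi\ }\Hom_Q(S,S)\xra{\ \Hom_Q(g,h)\ }\Hom_Q(F,B)
\]
is zero in $\D(\Se)$. Note that $\theta(1)=hg$.

Let $\epsilon\colon P\to S$ be a semifree resolution over $\Se$. The map $\theta\epsilon$ is
null-homotopic. The adjunction isomorphism of complexes
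\[
\Hom_{\Se}(P,\Hom_Q(F,B))\cong\Hom_S(P\otimes_SF,B)
\]
takes it to $hg\circ(\epsilon\otimes_SF)$, which is thus null-homotopic as well. Since $F$ is semifree
over $S$, the map $\epsilon\otimes_SF$ is a quasi-isomorphism, and so $hg=0$ in $\D(S)$.
\end{proof}

\section{Local rings}

We return to an arbitrary local ring $(R,\fm,k)$ and set $e=\rank_k(\fm/\fm^2)$. Modules and complexes
are not assumed to be finite unless this is stated. Part (1) of the theorem in the introduction
is a consequence of a statement about complexes.

\begin{theorem}
\label{thm:order}
Let $R$ be singular, let $a,b$ be positive integers with $a+b\le\ord R$, and let $L$ and $N$ be complexes
of $R$-modules with $\fm^aL=0$ and $\fm^bN=0$.

If $M$ is a bounded complex of flat modules, or a bounded complex of injective modules, then
every composition $L\to M\to N$ in $\D(R)$ is zero.
\end{theorem}

\begin{proof}
Let $P$ and $P'$ be minimal free resolutions of $A=R/\fm^a$ and $B=R/\fm^b$. The inclusions
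$R=P_0\subseteq P$ and $R=P'_0\subseteq P'$ induce morphisms of complexes
\[
\Hom_R(P,M)\lra M\lra P'\otimes_RM\,.
\]
Let $\omega^{a,b}_M$ denote their composition. They represent the adjunction maps
$\RHom_R(A,M)\to M$ and $M\to B\otimes^{\mathsf L}_RM$. As $L$ is a complex of $A$-modules, every morphism
$L\to M$ factors through the first one. As $N$ is a complex of $B$-modules, every morphism $M\to N$
factors through the second one. It thus suffices to prove $\omega_M^{a,b}=0$ in $\D(R)$.

Assume first $M=R$. The source and the target of $\omega^{a,b}_R$ have homology of finite length
in each degree, so in $\D(R)$ this morphism is isomorphic to
$\widehat R\otimes_R\omega^{a,b}_R\cong\omega^{a,b}_{\widehat R}$. We may therefore assume that $R$ is complete.
If $Y$ is an injective resolution of $R$, then $\Hom_R(P,R)$ is isomorphic in $\D(R)$ to the
complex of $A$-modules $\Hom_R(A,Y)$. Proposition~\ref{prop:bimodule} gives $\omega^{a,b}_R=0$.
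The hypothesis on $a$ and $b$ is symmetric, so $\omega_R^{b,a}=0$ holds too.

In general, set $(-)^*=\Hom_R(-,R)$. Since $M$ is bounded and the modules $P_i$ and $P'_i$ are finite free,
the canonical maps
\[
P^*\otimes_RM\lra\Hom_R(P,M)\quad\text{and}\quad P'\otimes_RM\lra\Hom_R(P'^*,M)
\]
are isomorphisms of complexes. They identify $\omega_M^{a,b}$ with $\omega_R^{a,b}\otimes_RM$ and with
$\Hom_R(\omega_R^{b,a},M)$, respectively. When the modules $M_i$ are flat the functor $-\otimes_RM$ preserves
quasi-isomorphisms, and when they are injective so does $\Hom_R(-,M)$. In either case $\omega^{a,b}_M$ is the
image of a zero morphism under an additive functor on $\D(R)$.
\end{proof}

Recall from \cite[\S1]{AI} the definition of stable cohomology. Given projective resolutions $P$ and $P'$
of modules $L$ and $N$, it is the cohomology $\widehat{\Ext}_R(L,N)$ of the quotient of $\Hom_R(P,P')$
by the subcomplex of maps that vanish on $P_i$ for $i\gg0$.

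\begin{corollary}
\label{cor:order}
Let $R$, $a$, $b$ be as in Theorem~\emph{\ref{thm:order}}, and let $L$ and $N$ be $R$-modules with
$\fm^aL=0=\fm^bN$.
\begin{enumerate}[\quad\rm(1)]
\item
If an $R$-linear map $g\colon M\to N$ factors through a module of finite flat dimension or of finite
injective dimension, then $\Ext_R(L,g)=0$.
\item
If an $R$-linear map $f\colon N\to M$ factors through such a module, then $\Tor^R(L,f)=0$.
\item
The natural map $\Ext_R(L,N)\to\widehat{\Ext}_R(L,N)$ is injective.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Apply the theorem to $\Sigma^{-n}L$, for each $n$, and to a bounded flat or injective resolution
of the intermediate module.

(2) The functor $(-)^\vee=\Hom_R(-,E)$ is faithfully exact. It takes flat modules to injective ones and,
as $R$ is noetherian, injective modules to flat ones. Thus (1) applies to $f^\vee$, and gives
$\Tor^R(L,f)^\vee\cong\Ext_R(L,f^\vee)=0$.

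(3) A class in the kernel is represented by a chain map $\Sigma^{-n}P\to P'$ that vanishes in large degrees.
Its image lies in $P'_{\le j}$ for some $j$, and this is a bounded complex of projective modules.
By the theorem the class is zero.
\end{proof}

\begin{remark}
\label{rem:sharp}
For no pair $(a,b)$ can the condition $a+b\le\ord R$ be relaxed. Let $Q$ be regular of positive dimension
and set $R=Q/\fn^s$ with $s\ge2$, so that $\ord R=s$. If $a+b>s$, then $L=\fm^{\max\{s-a,0\}}$ is
annihilated by $\fm^a$ and is not contained in $\fm^b$. Hence $\Hom_R(L,\pi^R_b)\ne0$.
\end{remark}

Next we prepare to apply Proposition~\ref{prop:truncation}. Let $K$ be the Koszul complex on a minimal
set of generators of $\fm$. For every $R$-module $N$ the homology of $K\otimes_RN$ is annihilated by $\fm$.

\begin{lemma}
\label{lem:koszul}
Let $N$ be an $R$-module.
\begin{enumerate}[\quad\rm(1)]
\item
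There is an isomorphism of graded vector spaces
\[
\Ext_R(k,K\otimes_RN)\cong(K\otimes_Rk)\otimes_k\Ext_R(k,N)\,,
\]
and the inclusion $N\to K\otimes_RN$ induces an injective map on $\Ext_R(k,-)$.
\item
If $R$ is singular and $\fm^bN=0$ with $1\le b<\ord R$, then in $\D(R)$ one has
\[
K\otimes_RN\cong\bigoplus_{q=0}^e\Sigma^q\HH_q(K\otimes_RN)\,.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $Y$ is an injective resolution of $N$, then $K\otimes_RY$ is one of $K\otimes_RN$, and
$\Hom_R(k,K\otimes_RY)\cong(K\otimes_Rk)\otimes_k\Hom_R(k,Y)$. The differential of $K\otimes_Rk$ is zero,
and the map in question is induced by the inclusion of its summand $K_0\otimes_Rk$.

(2) As $N$ is a module over $\widehat R$, we may assume $R=Q/J$, with $t_1,\dots,t_e$ lifting the chosen
generators of $\fm$. Apply Lemma~\ref{lem:lift} with $a=1$. In this case $G$ is the Koszul complex over $Q$
on $t_1,\dots,t_e$, so $K\otimes_RN=G\otimes_QN$ is a DG $G$-module. Since $G\to k$ is a quasi-isomorphism,
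this DG module is isomorphic in $\D(G)$ to a graded $k$-vector space, necessarily its homology.

Restriction along $\varphi$ gives an isomorphism in $\D(S)$. From $\varphi(S_+)\subseteq\fn^bG$ and $\fn^bN=0$
one sees that $S_+$ acts trivially on $G\otimes_QN$. Thus on both sides the action of $S$ is the one
induced by $S\to R$. As $\D(R)\to\D(S)$ is an equivalence, the two complexes are isomorphic in $\D(R)$.
\end{proof}

The next result is an effective form of part (2) of the theorem in the introduction.

\begin{theorem}
\label{thm:test}
Let $g\colon M\to N$ be an $R$-linear map with $\Ext^n_R(k,g)\ne0$. Assume either that $\fm N=0$, and
set $c=0$; or that $R$ is singular and $\fm^bN=0$ with $1\le b<\ord R$, and set $c=e$.

For each finite $R$-module $X$ and each integer $i$ the following hold.
\begin{enumerate}[\quad\rm(1)]
\item
If $\Tor^R_j(M,X)=0$ for $i-n\le j\le i+c$, then $\beta^R_i(X)=0$.
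\item
If $\Ext_R^j(X,M)=0$ for $i-c\le j\le i+n$, then $\beta^R_i(X)=0$.
\item
If $\Ext_R^j(M,X)=0$ for $i-n\le j\le i+c$, then $\mu_R^i(X)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $f\colon\Sigma^{-n}k\to M$ with $gf\ne0$. There are an integer $q$ with $0\le q\le c$, a
$k$-vector space $V$, and a morphism $h\colon N\to\Sigma^qV$ in $\D(R)$, such that $hgf\ne0$.
Indeed, under the first assumption take the identity of $N$, and under the second one use
both parts of Lemma~\ref{lem:koszul}.

Since $\Ext_R^{n+q}(k,V)\cong\Ext^{n+q}_R(k,k)\otimes_kV$, the morphism $hgf$ remains non-zero after
composition with a suitable linear form $V\to k$. We obtain morphisms $\Sigma^{-n}k\to M\to\Sigma^qk$
with non-zero composition, so Proposition~\ref{prop:truncation} applies with $p=n$.
\end{proof}

A finite module has finite projective, respectively injective, dimension exactly when its Betti, respectively
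Bass, numbers are eventually zero. Thus the theorem yields:

\begin{corollary}
\label{cor:test}
Let $R$ be singular and $M$ an $R$-module. Assume that some finite $R$-module $X$ satisfies one
of the following conditions.
\begin{enumerate}[\quad\rm(a)]
\item
$\pd_RX=\infty$ and $\Tor^R_j(M,X)=0$ for $j\gg0$.
\item
$\pd_RX=\infty$ and $\Ext_R^j(X,M)=0$ for $j\gg0$.
\item
$\id_RX=\infty$ and $\Ext_R^j(M,X)=0$ for $j\gg0$.
\end{enumerate}
Then $\Ext_R(k,g)=0$ for every $R$-linear map $g\colon M\to N$ such that $\fm^bN=0$ for some $b<\ord R$. \qed
\end{corollary}

\begin{remark}
Take $R=k[x,y]/(x^s,y^s)$ with $s\ge2$ and $M=R/(x)$. The ring is Gorenstein and $\pd_RM$ is infinite, so the
vanishing theorems of \cite{AI} and \cite{Fe} do not apply. Condition (a) holds with $X=R/(y)$, whence
$\Ext_R(k,\pi^M_b)=0$ for $b<s$. This fails for $b=s$, as $\pi^M_s$ is bijective.
\end{remark}

Let $\Omega^mk$ denote the $m$th syzygy in a minimal free resolution of $k$.

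\begin{corollary}
\label{cor:syzygy}
Let $M\ne0$ be a homomorphic image of a finite direct sum of modules $\Omega^mk$ with $0\le m\le n$, and
let $X$ be a finite $R$-module.
\begin{enumerate}[\quad\rm(1)]
\item
If $\Tor_j^R(M,X)=0$ for $n+1$ consecutive integers $j\ge0$, then $\pd_RX<\infty$. The same is true with
$\Ext^j_R(X,M)$ in place of $\Tor_j^R(M,X)$.
\item
If $\Ext^j_R(M,X)=0$ for $j\gg0$, then $\id_RX<\infty$.
\item
If $\Ext^j_R(M,M)=0$ for $n+1$ consecutive integers $j\ge0$, then $R$ is regular.
\end{enumerate}
\end{corollary}

\begin{proof}
By Nakayama's Lemma, for some $m\le n$ there is a map $\Omega^mk\to M$ whose image is not in $\fm M$.
If $P$ is a minimal free resolution of $k$, this map gives a cocycle $P_m\to M$ with non-zero image in
$\Hom_R(P,M/\fm M)$. That complex has zero differential, so $\Ext^m_R(k,\pi_1^M)\ne0$.
Now (1) and (2) follow from Theorem~\ref{thm:test} with $c=0$.

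For (3), apply (1) with $X=M$ to get $\pd_RM<\infty$. Then $\Tor^R_j(M,k)=0$ for $j\gg0$, and (1)
with $X=k$ gives $\pd_Rk<\infty$.
\end{proof}

\begin{notes}
For $a=b=1$ and $L=k$, part (1) of the theorem in the introduction is due to Lescot \cite[1.4]{Le} when $M=R$,
and to Avramov and Iyengar \cite[2.1]{AI} when $\pd_RM$ is finite. The latter proof relies on Martsinkovsky's
\cite[Theorem 6]{Mar}, which is the case $L=N=k$ of Corollary~\ref{cor:order}(3). The passage from Ext to Tor
in Corollary~\ref{cor:order}(2) is the one used in \cite[2.2]{AI}.

The kernel of $\Ext_R(L,k)\to\widehat{\Ext}_R(L,k)$ is studied by Iyengar, Maitra, and Tribone \cite{IMT}, in
connection with work of Lescot \cite{Le:syz}; we claim no priority for the case $N=k$ of Corollary~\ref{cor:order}(3).
The order of $R$ also occurs in lower bounds for Loewy lengths of modules of finite projective dimension;
see \cite{ABIM,Pu,KP}. Taking $L=M$ and $b=1$ in Corollary~\ref{cor:order}(1) gives a bound of that kind, but
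KC and Pollitz \cite[4.3]{KP} prove a stronger one.

Ferraro \cite[3.4, 3.5, 3.8]{Fe} proved Corollary~\ref{cor:test}(c) for $X=R$, $b=1$, and $M$ finite, as well as
Corollary~\ref{cor:syzygy}(2) for $X=R$, which answered a question of Takahashi. He also has a version whose
hypothesis concerns a single bounded cohomology module; it is not covered here. His proof uses the Hopf algebra
$\Ext_R(k,k)$, and the triangular form of its action in \cite[3.2]{Fe} suggested
Proposition~\ref{prop:truncation}. For non-zero modules of the form $\fm M'$ with $M'$ finite, where one may take
$n=1$, the test properties in Corollary~\ref{cor:syzygy} go back to Levin and Vasconcelos \cite{LV}. Avramov
\cite[Corollary 9]{Av:ext} showed that the modules in that corollary have maximal complexity and curvature.
Ghosh, Gupta, and Puthenpurakal \cite{GGP} proved that $R$ is regular if one of them is semidualizing; this is a
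special case of Corollary~\ref{cor:syzygy}(3).

As for the tools, the complex $G$ in Lemma~\ref{lem:lift} is a known non-minimal resolution of $Q/\fn^a$; see
\cite{MR}. Lifting along its exact subcomplexes $C^j$ is a classical device, used in a similar way in
\cite[\S2]{KP}. Splittings of Koszul complexes like the one in Lemma~\ref{lem:koszul}(2) are exploited in
\cite[\S4]{AHIY}.

We do not know whether, for $a,b\ge2$, the hypothesis on $M$ in part (1) of the theorem in the
introduction can be weakened to the one in part (2).
\end{notes}

\section{Bass numbers of submodules}

For a finite $R$-module $M$ set
\[
I^M_R(t)=\sum_{n\ge0}\mu^n_R(M)t^n\quad\text{and}\quad P^R_M(t)=\sum_{n\ge0}\beta_n^R(M)t^n\,.
\]
As before, $K$ is the Koszul complex on a minimal set of generators of $\fm$, and $e$ is the number of these generators.

\begin{theorem}
\label{thm:bass}
Let $R$ be singular and let $M$ be a finite $R$-module that satisfies one of the conditions in
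Corollary~\emph{\ref{cor:test}}. Let $M'$ be a submodule with $\fm^bM\subseteq M'\subseteq M$ for some $b$ with
$1\le b<\ord R$, and set
\[
h_q=\rank_k\HH_q(K\otimes_R(M/M'))\,.
\]
There is then an equality
\begin{equation}
\label{eq:bass}
I_R^{M'}(t)=I_R^M(t)+\frac{t\,P^R_k(t)}{(1+t)^e}\sum_{q=0}^eh_qt^{e-q}\,.
\end{equation}
\end{theorem}

\begin{proof}
Set $N=M/M'$. By Corollary~\ref{cor:test} the surjection $M\to N$ induces zero on $\Ext_R(k,-)$, so for each
$n$ the sequence
\[
0\lra\Ext^{n-1}_R(k,N)\lra\Ext^n_R(k,M')\lra\Ext^n_R(k,M)\lra0
\]
is exact. This gives $I_R^{M'}(t)=I_R^M(t)+tI_R^N(t)$. The two parts of Lemma~\ref{lem:koszul} provide two
computations of the ranks of $\Ext_R(k,K\otimes_RN)$. Comparing them we get
\begin{equation}
\label{eq:inert}
(1+t^{-1})^e\,I_R^N(t)=P^R_k(t)\sum_{q=0}^eh_qt^{-q}\,.
\end{equation}
Formula \eqref{eq:bass} follows.
\end{proof}

When $\pd_RM$ is finite the theorem applies, with $X=k$. In that case the first summand in \eqref{eq:bass} equals
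$I^R_R(t)P^R_M(t^{-1})$, by Foxby \cite[4.3(2)]{Fo}.

\begin{corollary}
\label{cor:powers}
If $R$ is singular and $1\le b<\ord R$, then
\[
I_R^{\fm^b}(t)=I_R^R(t)+\frac{t\,P^R_k(t)}{(1+t)^e}
\left(t^e+\sum_{q=1}^e\binom{e+b-1}{b+q-1}\binom{b+q-2}{q-1}t^{e-q}\right).
\]
\end{corollary}

\begin{proof}
Take $M=R$ and $M'=\fm^b$. As $R/\fm^b\cong Q/\fn^b$, one has $h_q=\beta^Q_q(Q/\fn^b)$. These Betti numbers are
the ranks of the modules in an Eagon--Northcott complex, which are the coefficients displayed above.
\end{proof}

\begin{notes}
For $b=1$ one has $h_q=\binom eq\rank_k(M/M')$. When, in addition, $\pd_RM$ is finite, Theorem~\ref{thm:bass}
becomes \cite[3.2]{AI}, and our use of the long exact sequence follows that paper. The case $b=1$ of
Corollary~\ref{cor:powers} is Lescot's \cite[1.8(2)]{Le}.

Equality \eqref{eq:inert} is the counterpart for Bass series of the formula for Poincar\'e series of
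inert modules in \cite{Le:inert}. What is new in \eqref{eq:bass} is that the long exact sequence
breaks up for every $b<\ord R$, and for all the modules $M$ in Corollary~\ref{cor:test}.
\end{notes}

\end{document}
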